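\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{opr}[prop]{Definition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{exam}[prop]{Example}
\newtheorem{lem}[prop]{Lemma}

\newcommand{\proof}{\noindent{\em Proof. }}
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\PP}{{\bf P}}
\newcommand{\CC}{{\bf C}}
\newcommand{\OO}{{\cal O}}
\newcommand{\TT}{{\cal T}}
\newcommand{\EE}{{\cal E}}

\title{Toric Vector Fields and the Mirror Duality of Hodge Numbers
for Calabi-Yau Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Batyrev's theorem that the duality of reflexive
polyhedra of dimension $n\geq 4$ interchanges the Hodge numbers $h^{1,1}$
and $h^{n-2,1}$ of the associated Calabi-Yau hypersurfaces, and of his
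formulas for these numbers. Both numbers are read off from the cohomology
of the tangent sheaf of the ambient toric variety. The calculation of this
cohomology comes down to deleting one point from a convex polyhedron.
No cohomology of strata of the hypersurface is needed, and all the numbers
$h^{1,q}$ are obtained at once.
\end{abstract}

\section{Introduction}

Mirror Symmetry predicts that Calabi-Yau $3$-folds occur in pairs whose
Hodge numbers $h^{1,1}$ and $h^{2,1}$ are interchanged. Batyrev \cite{bat}
found a large supply of such pairs in toric geometry. Let $\Delta$ and
$\Delta^*$ be dual reflexive polyhedra of dimension $n$. Regular Laurent
polynomials $f$ and $g$ with these Newton polyhedra define Calabi-Yau
hypersurfaces $\overline{Z}_f$ and $\overline{Z}_g$ in toric Fano
varieties. Let $\hat Z_f$ and $\hat Z_g$ be their maximal projective crepant
partial desingularizations ({\em MPCP-desingularizations}). The main theorem
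of \cite{bat} gives formulas for $h^{1,1}$ and $h^{n-2,1}$ in terms of
lattice points, with the following conclusion:
\medskip

{\em For $n\geq 4$, the Hodge number $h^{n-2,1}(\hat Z_f)$ coincides with
$h^{1,1}(\hat Z_g)$, which is the Picard number of $\hat Z_g$.}
\medskip

The original proof treats the two numbers by two different arguments. It
cuts $\hat Z_f$ into affine strata and relies on the Lefschetz theorem and
the formulas of Danilov and Khovanski\u{\i} \cite{dk} for their mixed Hodge
structures. Later, Batyrev and Borisov proved the duality for all
string-theoretic Hodge numbers by means of intersection cohomology
\cite{bb2}. Mavlyutov described the Hodge structure of semiample
hypersurfaces by residues \cite{mav1}, and Doran and Morgan treated
$3$-folds topologically \cite{dm}.

The simplest earlier proof known to us, and the closest to ours, is the
hypersurface case of \cite[\S 8]{bb1}. It also gives all $h^{1,q}$. There
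the sheaf of $1$-forms is replaced by a three-term complex which involves the
intersections of $\hat Z_f$ with all toric divisors. The cohomology of the
terms is found from Koszul resolutions and a theorem on the cohomology of
inverses of semiample sheaves, which is where the interior lattice points
enter. The results are assembled by a spectral sequence.
\medskip

In this paper the whole calculation takes place on the ambient toric
variety $\PP$ and concerns one sheaf, the tangent sheaf $\TT_{\PP}$. We
show that
\[
 h^q(\TT_{\PP}) = n\,\delta_{q,0} + r_q(\Delta), \qquad
 r_q(\Delta)=\sum_{\dim\Theta^*=q} l^*(\Theta)\,l^*(\Theta^*),
\]
where $\Theta,\Theta^*$ are dual faces and $l^*$ counts interior lattice
points. The reason is that a convex polyhedron with one point deleted is
homotopy equivalent to a sphere if the point is interior, and is
contractible otherwise. The four sums over faces in Batyrev's two formulas
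are $r_0$, $r_1$, $r_{n-2}$ and $r_{n-1}$. They are put in place by the
two short exact sequences which describe vector fields tangent to a
hypersurface. Compared with \cite{bb1}, this removes the cohomology of the
boundary divisors of $\hat Z_f$, the theorem on inverses of semiample sheaves,
and the spectral sequence. The general facts we quote are listed in
Section~\ref{notation}; none of them involves interior lattice points of faces.

Several ingredients are due to others. The use of the normal sequence to
count deformations of a hypersurface is classical; for toric hypersurfaces
see \cite{agm,mav2}. The space $H^0(\TT_{\PP})$, and the method of computing
toric cohomology weight by weight, go back to Demazure \cite{dem}.
Jaczewski \cite{jac} reduced $H^q(\TT_{\PP})$ to the cohomology of toric
divisors. Ilten and Turo \cite{it} expressed these groups through certain
simplicial complexes, and the \v{C}ech argument in \ref{slice} follows their
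paper and \cite[\S 9.1]{cls}. The equality $h^1(\TT_{\PP})=r_1(\Delta)$ is due
to Mavlyutov \cite[Theorem 6.3]{mav3}. What we add is the replacement of the
simplicial complexes by punctured hyperplane sections of $\Delta^*$, which
settles all $q$ together, and the deduction of the whole of Batyrev's theorem
from this one calculation.
\medskip

The paper is organized as follows.

In Section 2 we introduce the notation and compute the cohomology of
$\TT_{\PP}$.

In Section 3 we compare vector fields on $\PP$ with vector fields on
$\hat Z_f$.

Section 4 contains the formulas for the Hodge numbers and the duality
theorem. As in \cite{bat}, we work with desingularizations induced by toric
ones. In a supplement, which the main argument does not use, we pass to
arbitrary MPCP-desingularizations. We end with the case of $3$-folds.

\section{Vector fields on toric varieties}

\subsection{Notations and standard facts}\label{notation}

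We use the following notations.
\medskip

$M$, $N$ \ dual lattices of rank $n\geq 4$, with the pairing
$\langle *,*\rangle$;

${\bf T}={\rm Spec}\,\CC[M]$ \ the torus with characters $X^m$, $m\in M$;

$\Delta\subset M_{\bf R}$ \ a {\em reflexive} polyhedron, i.e., a compact
convex lattice polyhedron with $0$ in its interior whose dual
\[ \Delta^*=\{y\in N_{\bf R}\mid \langle x,y\rangle\geq -1
\mbox{ for all } x\in\Delta\} \]
is also a lattice polyhedron;

$\Theta^*=\{y\in\Delta^*\mid\langle x,y\rangle=-1 \mbox{ for all }
x\in\Theta\}$ \ the face dual to a proper face $\Theta\subset\Delta$, so
that $\dim\Theta+\dim\Theta^*=n-1$;

$l(\Theta)$, $l^*(\Theta)$ \ the numbers of lattice points in $\Theta$ and
in its relative interior ($l^*=1$ for a vertex);

$V=N\cap\partial\Delta^*$;

$\Sigma$ \ a projective simplicial fan which subdivides the cones over the
proper faces of $\Delta^*$ and whose rays are spanned by all the points of $V$,
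i.e., the fan of a maximal projective triangulation;

$\PP$ \ the toric variety of $\Sigma$, with affine charts ${\bf A}_\sigma$
and orbits ${\bf T}_\sigma$ $(\sigma\in\Sigma)$, and invariant prime
divisors $D_v$ $(v\in V)$;

$\TT_W$, $\Omega^p_W$ \ for a normal variety $W$, the sheaf of derivations
of $\OO_W$ and the direct image of the sheaf of $p$-forms on the smooth
locus; both are reflexive.
\medskip

Since $\Delta^{**}=\Delta$, the polyhedron $\Delta^*$ is reflexive too. An
interior lattice point of $\Delta^*$ is nonnegative on all vertices of
$\Delta$, so it is $0$. Hence $|V|=l(\Delta^*)-1$.

For each $\sigma\in\Sigma$ we choose a vertex $m_\sigma$ of $\Delta$ which
takes the value $-1$ on $\sigma\cap V$. Its existence shows that the points
of $V$ are primitive, and that $\sigma\cap\Delta^*$ is the simplex with the
vertex set $\{0\}\cup(\sigma\cap V)$. It also shows that the anticanonical
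sheaf $\OO_{\PP}(-K)=\OO_{\PP}(\sum D_v)$ is generated on ${\bf A}_\sigma$
by $X^{m_\sigma}$. The monomials $X^m$, $m\in\Delta\cap M$, form a basis of
its global sections.
\medskip

We need two textbook theorems. The first holds for every projective
simplicial toric variety with the set of rays $V$.

\begin{theo}\label{toric}
{\rm (i)} $H^q(\Omega^p_{\PP})=0$ for $p\neq q$, and
$h^{n-1}(\Omega^{n-1}_{\PP})=|V|-n$ {\rm \cite[\S\S 9.3, 9.4]{cls}}.

{\rm (ii)} An invertible sheaf on $\PP$ generated by global sections has no
higher cohomology {\rm \cite[Theorem 9.2.3]{cls}}.

{\rm (iii)} There is an exact Euler sequence, dual to the locally split
sequence of {\rm \cite[Theorem 8.1.6]{cls}}:
\[ 0\to\OO_{\PP}^{\,|V|-n}\to\bigoplus_{v\in V}\OO_{\PP}(D_v)
\to\TT_{\PP}\to 0. \]
\end{theo}

\begin{theo}\label{hodge}
{\rm \cite[\S 1]{st}} Let $W$ be an irreducible projective variety of
dimension $d$ with quotient singularities. Its cohomology has a pure Hodge
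structure, and
\[ h^{p,q}(W)=h^q(\Omega^p_W)=h^{q,p}(W)=h^{d-p,d-q}(W). \]
\end{theo}

\subsection{The cohomology of the tangent sheaf}

\begin{opr}
{\rm For $0\leq q\leq n-1$, put
\[ r_q(\Delta)=\sum_{\dim\Theta^*=q} l^*(\Theta)\,l^*(\Theta^*), \]
where $\Theta$ runs over the proper faces of $\Delta$.}
\end{opr}

Interchanging $\Theta$ and $\Theta^*$, one has
\begin{equation}\label{symmetry}
 r_q(\Delta^*)=r_{n-1-q}(\Delta).
\end{equation}

The cohomology of $\OO_{\PP}(D_v)$ is graded by $M$. We describe its graded
pieces by the hyperplane sections
\[ Q_m=\{y\in\Delta^*\mid\langle m,y\rangle=-1\}. \]
Below $\tilde H^*$ is reduced cohomology with complex coefficients, and the
empty set is the sphere of dimension $-1$, so that
$\tilde H^{-1}(\emptyset)=\CC$.

\begin{lem}\label{slice}
Let $v\in V$, $m\in M$ and $\langle m,v\rangle=-1$. Then
\[ H^q(\OO_{\PP}(D_v))_m\cong\tilde H^{q-1}(Q_m\setminus\{v\}). \]
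\end{lem}

\proof Put $S=Q_m\setminus\{v\}$ and take $\sigma\in\Sigma$. The set
$S\cap\sigma$ is convex: it is a hyperplane section of the simplex
$\sigma\cap\Delta^*$, from which at most a vertex of that simplex has been
removed.

The monomial $X^m$ is a section of $\OO_{\PP}(D_v)$ over ${\bf A}_\sigma$ if
and only if $\langle m,w\rangle\geq 0$ for all $w\in\sigma\cap V$ other than
$v$. If this holds, then $m>-1$ on $(\sigma\cap\Delta^*)\setminus\{v\}$, so
$S\cap\sigma$ is empty. If it fails, then $\langle m,w\rangle=-k\leq-1$ for
some such $w$, and $w/k\in S\cap\sigma$. We thus have exact sequences
\[ 0\to H^0({\bf A}_\sigma,\OO_{\PP}(D_v))_m\to\CC\to
H^0(S\cap\sigma,\CC)\to 0, \]
compatible with passing to faces of $\sigma$. They form a short exact
sequence of \v{C}ech complexes indexed by the maximal cones. The first complex
computes $H^*(\OO_{\PP}(D_v))_m$, and the second the cohomology of a point.
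The third computes $H^*(S,\CC)$, because it belongs to a finite closed
covering of $S$ with convex intersections \cite[II.5.2]{god}. The long exact
sequence gives the statement. \eop

\begin{theo}\label{tangent}
One has $h^0(\TT_{\PP})=n+r_0(\Delta)$, and $h^q(\TT_{\PP})=r_q(\Delta)$
for $1\leq q\leq n-1$.
\end{theo}

\proof Fix $v\in V$. In the weights $m$ with $\langle m,v\rangle\neq-1$, the
sheaves $\OO_{\PP}(D_v)$ and $\OO_{\PP}$ have the same sections over every
${\bf A}_\sigma$. By \ref{toric}(i), these weights contribute only the
constants in $H^0$.

Let $\langle m,v\rangle=-1$. If $v$ lies on the relative boundary of $Q_m$,
then $Q_m\setminus\{v\}$ is star-shaped about any relatively interior point,
and there is no contribution by \ref{slice}. If $v$ lies in the relative
interior, then $Q_m\setminus\{v\}$ is homotopy equivalent to a sphere of
dimension $\dim Q_m-1$, and the contribution is one copy of $\CC$ in degree
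$q=\dim Q_m$.

The second case requires $m\in\Delta$. For otherwise the hyperplane
$\langle m,*\rangle=-1$ meets the interior of $\Delta^*$; the relative
interior of $Q_m$ then lies in the interior of $\Delta^*$ and misses $v$.
As $\langle m,v\rangle=-1$, the point $m$ is relatively interior to a proper
face $\Theta\subset\Delta$, and $Q_m=\Theta^*$. So the second case occurs
exactly when $m$ and $v$ are relatively interior to dual faces. Therefore
\[ \sum_{v\in V}h^q(\OO_{\PP}(D_v))=|V|\,\delta_{q,0}+r_q(\Delta). \]
Now apply \ref{toric}(iii) and the vanishing of $H^q(\OO_{\PP})$ for $q>0$.
\eop

\section{Vector fields on Calabi-Yau hypersurfaces}

\subsection{The regularity condition}

Let $f=\sum c_mX^m$ have the Newton polyhedron $\Delta$. For a face
$\Theta\subseteq\Delta$, write $f_\Theta=\sum_{m\in\Theta}c_mX^m$.

\begin{opr}
{\rm The polynomial $f$ is {\em $\Delta$-regular} if, for every face
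$\Theta\subseteq\Delta$, the function $f_\Theta$ and its differential have no
common zero on ${\bf T}$. For such $f$, we denote by $Z=\hat Z_f$ the zero
scheme in $\PP$ of the section $f$ of $\OO_{\PP}(-K)$.}
\end{opr}

Thus $Z$ is the preimage of the hypersurface $\overline{Z}_f$ in the toric
Fano variety $\PP_\Delta$. In the terminology of \cite{bat}, it is the
toroidal MPCP-desingularization of $\overline{Z}_f$ defined by $\Sigma$.

\begin{prop}\label{local}
The variety $Z$ has quotient singularities, and near each point of $Z$ the
pair $(\PP,Z)$ is analytically isomorphic to $(Z\times\CC,\,Z\times 0)$.
\end{prop}

\proof Let $z\in Z\cap{\bf T}_\sigma$. On ${\bf A}_\sigma$ the equation of
$Z$ is $t=X^{-m_\sigma}f$. Its restriction to ${\bf T}_\sigma$ is
$X^{-m_\sigma}f_\Theta$, where $\Theta$ is the face of $\Delta$ on which all
points of $\sigma\cap V$ take the value $-1$. By regularity, this restriction
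has nonzero differential at $z$. Since $\sigma$ is simplicial,
${\bf A}_\sigma\cong(\CC^{\dim\sigma}/G)\times{\bf T}_\sigma$ with $G$
finite. By the implicit function theorem, we may replace one of the local
coordinates of the second factor by $t$. \eop

\begin{prop}\label{cy}
{\rm (i)} $Z$ is irreducible, and $H^q(\OO_Z)=0$ for $0<q<n-1$.

{\rm (ii)} The sheaf $\OO_Z(Z)$ has cohomology only in degree $0$, of
dimension $l(\Delta)-1$.

{\rm (iii)} The sheaf $\TT_{\PP}(-Z)$ has cohomology only in degree $n-1$,
of dimension $l(\Delta^*)-n-1$.

{\rm (iv)} $h^q(\TT_Z)=h^{n-2,q}(Z)=h^{1,n-1-q}(Z)$. This number is zero for
$q=0$ and for $q=n-1$.
\end{prop}

\proof We have $\OO_{\PP}(-Z)\cong\Omega^n_{\PP}$. Apply \ref{toric}(i), (ii)
to the sequence
\[ 0\to\OO_{\PP}(-Z)\to\OO_{\PP}\to\OO_Z\to 0 \]
and to its twist by $Z$. This gives (ii), the vanishing in (i), and
$h^0(\OO_Z)=1$. Being connected and normal, $Z$ is irreducible.

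By adjunction, the smooth locus of $Z$ has trivial canonical sheaf.
Contraction of vector fields with forms of top degree gives isomorphisms
\[ \TT_{\PP}(-Z)\cong\Omega^{n-1}_{\PP},\qquad \TT_Z\cong\Omega^{n-2}_Z \]
on the smooth loci, and hence everywhere, by reflexivity. So (iii) follows
from \ref{toric}(i), and the equalities in (iv) from \ref{hodge}. Finally,
$h^{n-2,0}(Z)=h^{n-2}(\OO_Z)$ and $h^{1,0}(Z)=h^1(\OO_Z)$ vanish by (i). \eop

\subsection{Two exact sequences}

\begin{theo}\label{sequences}
There are exact sequences
\begin{gather}
0\to H^0(\TT_{\PP})\to H^0(\OO_Z(Z))\to H^1(\TT_Z)\to H^1(\TT_{\PP})\to 0,
\label{low}\\
0\to H^{n-2}(\TT_{\PP})\to H^{n-2}(\TT_Z)\to H^{n-1}(\TT_{\PP}(-Z))
\to H^{n-1}(\TT_{\PP})\to 0,
\label{high}
\end{gather}
and $H^q(\TT_Z)\cong H^q(\TT_{\PP})$ for $2\leq q\leq n-3$.
\end{theo}

\proof Let $\EE\subset\TT_{\PP}$ be the sheaf of derivations which preserve
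the ideal of $Z$. Consider the sequences
\[ 0\to\EE\to\TT_{\PP}\to\OO_Z(Z)\to 0,\qquad
   0\to\TT_{\PP}(-Z)\to\EE\to\TT_Z\to 0. \]
In the first, $\xi$ is sent to $\xi(t)/t$ modulo $\OO_{\PP}$, where $t$ is a
local equation of $Z$. In the second, $\xi$ is sent to the derivation it
induces on $Z$. The kernels are as indicated by the definitions. Surjectivity
can be checked analytically, using the product structure of \ref{local}: the
field $\partial/\partial t$ is sent to a generator of $\OO_Z(Z)$, and every
vector field on $Z$ extends to $Z\times\CC$. So both sequences are exact.

By \ref{cy}(ii), the first sequence gives $H^q(\EE)\cong H^q(\TT_{\PP})$ for
$q\geq 2$, and an exact sequence
\[ H^0(\EE)\to H^0(\TT_{\PP})\to H^0(\OO_Z(Z))\to H^1(\EE)\to
H^1(\TT_{\PP})\to 0. \]
By \ref{cy}(iii), the second gives $H^q(\EE)\cong H^q(\TT_Z)$ for
$q\leq n-3$, and an exact sequence
\[ 0\to H^{n-2}(\EE)\to H^{n-2}(\TT_Z)\to H^{n-1}(\TT_{\PP}(-Z))\to
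H^{n-1}(\EE)\to H^{n-1}(\TT_Z). \]
Since $n\geq 4$, we may replace $\EE$ by $\TT_Z$ in the former display and by
$\TT_{\PP}$ in the latter. By \ref{cy}(iv), $H^0(\TT_Z)=H^{n-1}(\TT_Z)=0$.
This proves (\ref{low}) and (\ref{high}). For $2\leq q\leq n-3$, both
descriptions of $H^q(\EE)$ apply. \eop

\section{Mirror symmetry}

\subsection{The Hodge numbers $h^{n-2,1}(\hat Z_f)$ and $h^{1,1}(\hat Z_f)$}

\begin{theo}\label{formulas}
Let $\Delta$ be a reflexive polyhedron of dimension $n\geq 4$, and let $f$ be
$\Delta$-regular. Then
\begin{align*}
h^{n-2,1}(\hat Z_f)&=l(\Delta)-n-1
 -\sum_{{\rm codim}\,\Theta=1}l^*(\Theta)
 +\sum_{{\rm codim}\,\Theta=2}l^*(\Theta)\,l^*(\Theta^*),\\
h^{1,1}(\hat Z_f)&=l(\Delta^*)-n-1
 -\sum_{{\rm codim}\,\Theta^*=1}l^*(\Theta^*)
 +\sum_{{\rm codim}\,\Theta^*=2}l^*(\Theta)\,l^*(\Theta^*),
\end{align*}
and $h^{n-2,q}(\hat Z_f)=r_q(\Delta)$ for $2\leq q\leq n-3$. The Picard number
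of $\hat Z_f$ equals $h^{1,1}(\hat Z_f)$.
\end{theo}

\proof Count dimensions in \ref{sequences}, using \ref{tangent} and \ref{cy}.
From (\ref{low}) and (\ref{high}) we get
\begin{align}
h^{n-2,1}(Z)&=(l(\Delta)-1)-(n+r_0(\Delta))+r_1(\Delta),\label{f1}\\
h^{1,1}(Z)&=(l(\Delta^*)-n-1)-r_{n-1}(\Delta)+r_{n-2}(\Delta).\label{f2}
\end{align}
These are the stated formulas, since $l^*=1$ for a vertex. The last assertion
of \ref{sequences} gives the range $2\leq q\leq n-3$.

By \ref{cy}(i), $H^1(\OO_Z)=H^2(\OO_Z)=0$. So the exponential sequence gives
${\rm Pic}\,Z\cong H^2(Z,{\bf Z})$, and by \ref{hodge} this group has rank
$h^{1,1}(Z)$. \eop

\begin{theo}\label{mirror}
Let $\Delta$ and $\Delta^*$ be dual reflexive polyhedra of dimension
$n\geq 4$. Let $f$ be $\Delta$-regular and $g$ be $\Delta^*$-regular. Then,
for any choice of maximal projective triangulations,
\[ h^{n-2,q}(\hat Z_f)=h^{1,q}(\hat Z_g)\qquad(0\leq q\leq n-1). \]
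In particular, $h^{n-2,1}(\hat Z_f)$ is the Picard number $h^{1,1}(\hat Z_g)$,
and $h^{1,1}(\hat Z_f)=h^{n-2,1}(\hat Z_g)$.
\end{theo}

\proof By \ref{cy}(iv), we have to show that
$h^q(\TT_{\hat Z_f})=h^{n-1-q}(\TT_{\hat Z_g})$. Both sides vanish for
$q=0,\,n-1$. By (\ref{symmetry}), the substitution $\Delta\mapsto\Delta^*$
interchanges the right hand sides of (\ref{f1}) and (\ref{f2}), which settles
$q=1,\,n-2$. For the other $q$, the claim is (\ref{symmetry}) itself. \eop

\subsection{Arbitrary MPCP-desingularizations}

An MPCP-desingularization of $\overline{Z}_f$ is any projective crepant
birational morphism $W\to\overline{Z}_f$ such that $W$ has
${\bf Q}$-factorial terminal singularities. It need not be induced by a fan
$\Sigma$. A standard birational argument shows that this makes no difference.
Here $h^{p,q}(W)$ denotes the dimension of ${\rm Gr}_F^pH^{p+q}(W,\CC)$ for
Deligne's Hodge filtration \cite{del}.

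\begin{prop}
For every such $W$, one has $h^{n-2,1}(W)=h^{n-2,1}(\hat Z_f)$. Both
$h^{1,1}(W)$ and the Picard number of $W$ are equal to $h^{1,1}(\hat Z_f)$.
\end{prop}

\proof The variety $Z=\hat Z_f$ is itself an MPCP-desingularization. It is
crepant by adjunction and ${\bf Q}$-factorial by \ref{local}. It is terminal by
\ref{local} and Reid's criterion \cite{reid}, because the only lattice points
of the simplices $\sigma\cap\Delta^*$ are their vertices.

The prime divisors on a crepant terminal model of $\overline{Z}_f$ are exactly
the divisors of discrepancy $0$ over $\overline{Z}_f$. Hence $W$ and $Z$ have a
common open subset $U$ whose complements have dimension at most $n-3$. On the
cohomology of these complements ${\rm Gr}_F^{n-2}$ vanishes
\cite[8.2.4]{del}. Therefore
\[ {\rm Gr}_F^{n-2}H^{n-1}(W)\cong{\rm Gr}_F^{n-2}H_c^{n-1}(U)\cong
{\rm Gr}_F^{n-2}H^{n-1}(Z). \]
By ${\bf Q}$-factoriality, ${\rm Pic}\,W$ and ${\rm Pic}\,Z$ both have the rank
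of the divisor class group of $U$. Terminal singularities are rational
\cite[Theorem 5.22]{km}, so $h^q(\OO_W)=h^q(\OO_Z)=0$ for $q=1,2$. Thus
$H^2(W,{\bf Z})\cong{\rm Pic}\,W$, and all of $H^2(W)$ has type $(1,1)$. \eop

\subsection{The case of $3$-folds}

\begin{coro}
For $n=4$, the varieties $\hat Z_f$ and $\hat Z_g$ are smooth Calabi-Yau
$3$-folds, and
\[ h^{1,1}(\hat Z_f)=h^{2,1}(\hat Z_g),\quad
   h^{2,1}(\hat Z_f)=h^{1,1}(\hat Z_g),\quad e(\hat Z_f)=-e(\hat Z_g). \]
\end{coro}

\proof A lattice simplex of dimension at most $2$ whose only lattice points are
its vertices is unimodular. Since $\sigma\cap V$ lies in the hyperplane
$\langle m_\sigma,*\rangle=-1$, the chart ${\bf A}_\sigma$ is smooth for
$\dim\sigma\leq 3$. The hypersurface avoids the fixed points of $\PP$, because
the coefficients of $f$ at the vertices of $\Delta$ are nonzero. So $\hat Z_f$
is smooth by \ref{local}, and the same holds for $\hat Z_g$. The equalities
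follow from \ref{mirror} and $e=2(h^{1,1}-h^{2,1})$. \eop

\begin{exam}
{\rm For quintics in the projective $4$-space, $l(\Delta)=126$,
$l(\Delta^*)=6$ and $(r_0,r_1,r_2,r_3)=(20,0,0,0)$. Formulas (\ref{f1}) and
(\ref{f2}) give $h^{2,1}=101$ and $h^{1,1}=1$. For the mirror, the sequence
$(r_q)$ is reversed. So the ambient toric variety has $h^3(\TT_{\PP})=20$, and
(\ref{high}) gives $h^{1,1}=121-20=101$.}
\end{exam}

\end{document}
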